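\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the number of $H$-free orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os asked in 1974 for the largest number $D(n,H)$ of orientations of an $n$-vertex graph which avoid a given oriented graph $H$. If $F$ is the underlying graph of $H$, then $D(n,H)\ge 2^{\ex(n,F)}$. We show that this bound is sharp for many bipartite $F$. For the directed path with $k$ edges and $k$ large, we prove that $D(n,P_k)\le 2^{(k-1)n/2}$ for all $n$, with equality when $k$ divides $n$. For every oriented tree for which $D(n,H)$ is at most exponential in $n$, we prove that $D(n,H)\le 2^{C\ex(n,F)}$ with an absolute constant $C$, and we obtain the asymptotically optimal exponent for large trees of bounded degree. This answers one question of Buci\'c, Janzer and Sudakov for all large $k$, and another in full. Finally, for a wide class of oriented graphs, including all orientations of $K_{t,t}$, we show unconditionally that $D(n,H)=2^{\Theta(\ex(n,F))}$ for infinitely many $n$.
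\end{abstract}

\section{Introduction}

In how many ways can a graph on $n$ vertices be oriented without creating a prescribed oriented graph $H$? This question goes back to a 1974 paper of Erd\H os \cite{E}. Write $D(G,H)$ for the number of $H$-free orientations of a graph $G$, and $D(n,H)$ for its maximum over all $n$-vertex graphs. Throughout, $F$ denotes the underlying graph of $H$ and $\ex(n,F)$ its Tur\'an number. An $F$-free graph may be oriented at will, so
\begin{equation}\label{eq:trivial}
D(n,H)\ge 2^{\ex(n,F)},
\end{equation}
and the main issue is how close this is to the truth.

The non-bipartite case is well understood. For large $n$, equality in \eqref{eq:trivial} was proved for tournaments by Alon and Yuster \cite{AY} and for odd cycles by Buci\'c, Janzer and Sudakov \cite{BJS}, who also observed that $D(n,H)=2^{\ex(n,F)+o(n^2)}$ in general. See \cite{ABM,Sh} for further exact results. For bipartite $F$ much less is known. The order of magnitude of $\log D(n,H)$ was found in \cite{BJS} when $F$ is a forest, and when $F$ contains a cycle and $\ex(n,F)=\Theta(n^\alpha)$ for some $\alpha$. In both cases the implied constants depend on $H$.

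The basic example is the directed path $P_k$ with $k$ edges. By the Erd\H os--Gallai theorem \cite{EG}, its underlying graph has Tur\'an number at most $(k-1)n/2$. Buci\'c, Janzer and Sudakov showed that $D(n,P_k)\le 2^{(2+o_k(1))kn}$ and asked whether $D(n,P_k)\le 2^{(k-1)n/2}$ for large $n$. They confirmed this for $k\le3$, and singled out the asymptotic version as a problem in its own right. Our first result gives the exact bound for all large $k$ and every $n$.

\begin{theorem}\label{thm:path}
There is $k_0$ such that for all $k\ge k_0$, every $n$-vertex graph $G$ satisfies
$$D(G,P_k)\le 2^{(k-1)n/2},$$
with equality if and only if $G$ is a disjoint union of copies of $K_k$.
\end{theorem}

No such bound holds for all oriented trees. It was shown in \cite{BJS} that $D(n,H)=2^{O(n)}$ if the tree $H$ has the following property, and that $D(n,H)=2^{\Theta(n\log n)}$ if it does not.

\begin{definition*}
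An oriented graph is \emph{$1$-almost antidirected} if its vertices can be split into independent sets $A$ and $B$ so that the edges directed from $B$ to $A$ form a matching. It is \emph{antidirected} if this can be done with no edges from $B$ to $A$.
\end{definition*}

The same paper raises the question of whether \eqref{eq:trivial} is tight for all $1$-almost antidirected trees up to a factor in the exponent which does not depend on the tree. We show that it is.

\begin{theorem}\label{thm:trees}
There is an absolute constant $C$ such that $D(n,H)\le 2^{C\ex(n,F)}$ for every $1$-almost antidirected tree $H$ and every $n$.
\end{theorem}

Stars show that $C$ cannot be smaller than $2$, see \cite{BJS}. For trees of bounded degree, however, the exponent in \eqref{eq:trivial} is asymptotically correct. This can be viewed as an approximate counting version of the Erd\H os--S\'os theorem (for which see \cite{Pok,RS}).

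\begin{theorem}\label{thm:bounded}
For all $\Delta$ and $\eps>0$ there is $k_0$ such that the following holds. If $H$ is a $1$-almost antidirected tree with $k\ge k_0$ edges and maximum degree at most $\Delta$, then $D(n,H)\le 2^{(1+\eps)kn/2}$ for every $n$.
\end{theorem}

We now turn to graphs containing a cycle. Here the known general upper bounds come from an inequality of Kozma and Moran \cite{KM}, which bounds $D(n,H)$ by the number of $F$-free graphs on $n$ vertices. Whether that number is $2^{O(\ex(n,F))}$ is another old problem of Erd\H os. Sharp answers are known for some $F$ whose Tur\'an number is known, see \cite{KW,Y}. Without such knowledge, the best result is due to Ferber, McKinley and Samotij \cite{FMS}. Let $m_2(F)$ be the maximum of $\frac{e(J)-1}{v(J)-2}$ over subgraphs $J$ of $F$ with at least three vertices. They obtain the bound $2^{O(\ex(n,F))}$ for infinitely many $n$, provided that $\ex(n,F)$ exceeds the probabilistic lower bound $\Omega(n^{2-1/m_2(F)})$ by a power of $n$. For $K_{t,t}$ with $t$ large, no such improvement is known.

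For orientations this obstacle can be avoided. Let $\mu(H)$ be the maximum of $1$ and of $\frac{e(J)-1}{v(J)-2}$ over all \emph{antidirected} subgraphs $J$ of $H$ with at least three vertices. If $F$ contains a cycle, then $\mu(H)\le m_2(F)$, with equality only if one of the subgraphs attaining $m_2(F)$ is antidirected in $H$.

\begin{theorem}\label{thm:cycle}
Let $H$ be an orientation of a bipartite graph $F$ with $\mu(H)<m_2(F)$. Then there is $C=C(H)$ such that $D(n,H)\le 2^{C\ex(n,F)}$ for all $n$ in a set of positive lower logarithmic density.
\end{theorem}

This covers every orientation of $K_{s,t}$ with $s,t\ge2$ which is not antidirected. For the antidirected $K_{t,t}$ the bound is immediate, since every oriented graph has an antidirected subgraph containing a quarter of its edges.

We stress what is not proved here: Theorem \ref{thm:path} says nothing about small $k$, and Theorem \ref{thm:cycle} covers neither all $n$ nor all $H$.

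\medskip
\textbf{Notation.} Logarithms are to base $2$, and the length of a path is its number of edges. We write $N(G,F)$ for the number of $F$-free spanning subgraphs of $G$, and $a\ll b$ if $a$ is sufficiently small in terms of $b$. We often use the estimate $\binom{N}{\le t}:=\sum_{i\le t}\binom Ni\le (eN/t)^t$ for $0<t\le N$. We use the theorems of Erd\H os and Gallai \cite{EG} in the following form: a graph of average degree $d$ has a path of length at least $d$ and, if $d\ge2$, a cycle of length at least $d$.

\section{Bounding the number of $H$-free orientations}

\subsection{General trees}

Our three results on trees all rest on the following container lemma. It says that $O(\log h)$ bits per vertex determine all but $O(hn)$ edges of an $H$-free orientation, however dense the host graph is.

\begin{lemma}\label{lem:containers}
Let $H$ be a $1$-almost antidirected tree on $h\ge2$ vertices and let $G$ be an $n$-vertex graph. There is a family of $h^{O(n)}$ partial orientations of $G$, each leaving at most $2^{12}hn$ edges unoriented, such that every $H$-free orientation of $G$ extends one of them. The implied constant is absolute.
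\end{lemma}

We first guess the orientation with few errors, and then repeatedly halve the set in which the errors may lie. In the next two lemmas $H$, $h$ and $G$ are as above.

\begin{lemma}\label{lem:guess}
There is a family of at most $(2h)^n$ orientations of $G$ such that every $H$-free orientation differs from one of them on at most $hn$ edges.
\end{lemma}

\begin{proof}
Fix an $H$-free orientation. Let $V_0=V(G)$, and let $V_{i+1}$ consist of the vertices of $V_i$ with at least $h$ in-neighbours and at least $h$ out-neighbours in $V_i$. If $V_h$ were non-empty, we could root $H$ and embed it greedily, placing the vertices of depth $i$ in $V_{h-i}$. So every vertex $v$ has a \emph{level} $i<h$, with $v\in V_i\setminus V_{i+1}$. Record this level, and whether $v$ has fewer than $h$ in-neighbours in $V_i$. There are at most $(2h)^n$ possible records.

Given the record, assign each edge to its endpoint of lower level, breaking ties by a fixed ordering. Orient the edges assigned to a vertex $v$ of level $i$ away from $v$ if $v$ has fewer than $h$ in-neighbours in $V_i$, and towards $v$ otherwise. Fewer than $h$ of the edges assigned to $v$ are oriented wrongly.
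\end{proof}

The second step is an algorithm in the spirit of Kleitman and Winston \cite{KW}. The point is that a failed attempt to embed $H$ greedily has a short description, but reveals the direction of many edges.

\begin{lemma}\label{lem:halve}
Let $Q$ be an orientation of $G$, let $d\ge 2^{12}h$ be an integer and let $E$ be a set of at most $dn$ edges. Call $R\subseteq E$ \emph{admissible} if $|R|\le hn$ and reversing $R$ in $Q$ gives an $H$-free orientation. Then there are $2^{O(n\sqrt{h/d}\log d)}$ subsets of $E$, each of size at most $dn/2$, such that every admissible set lies in one of them.
\end{lemma}

\begin{proof}
Let $A,B$ be as in the definition of a $1$-almost antidirected graph. Colour the edges of $H$ from $A$ to $B$ blue and the others red. Attach a pendant red edge to every vertex not yet incident with a red edge, and then join a new vertex, the \emph{root}, to a vertex of $B$ by a blue edge. The resulting coloured tree $T$ can be built from its root in at most $h$ steps, each of which attaches to an existing vertex $v$ a path $vxx'$ with $vx$ blue and $xx'$ red. Fix such a sequence of steps.

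For each vertex $u$ of $G$, split the edges of $E$ which leave $u$ in $Q$ into as few groups of size at most $d$ as possible, and call these the \emph{out-nodes} of $u$. Define its \emph{in-nodes} in the same way. There are at most $2n+2|E|/d\le 4n$ nodes, and we fix an ordering of them. Letting each edge of $E$ join the two nodes which contain it, we obtain a bipartite graph $\Gamma$ of maximum degree at most $d$. A node and its neighbours all belong to different vertices of $G$.

Given an admissible set $R$, colour its edges red and the other edges of $\Gamma$ blue. There is no colour-preserving copy of $T$ in $\Gamma$ which is rooted at an out-node and whose nodes belong to distinct vertices. Indeed, it would place $A$ on out-nodes and $B$ on in-nodes, and so give a copy of $H$ once $R$ is reversed.

We now dismantle $\Gamma$, \emph{saving} some of its edges. Put $r=\sqrt{hd}\le d/64$. First delete all nodes incident with more than $r$ red edges, and save their edges. There are at most $2hn/r$ such nodes, so at most $2rn\le dn/32$ edges are saved. Then repeat the following until no node is left.
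\begin{itemize}
\item[(a)] If some node has current degree at most $d/16$, delete the first such node and save its edges.
\item[(b)] Otherwise, start from the first out-node and follow the steps which build $T$ for as long as possible, in the current graph, preserving colours and using nodes of distinct vertices. We get stuck at a node $v$ of a partial copy $T'$ with fewer than $2h$ nodes. Let $Z$ be the set of nodes which belong to the same vertex as some node of $T'$. Delete every node $x\notin Z$ which is joined to $v$ by a blue edge, and save the edges from these nodes to $Z$.
\end{itemize}
Since we were stuck, a node $x$ deleted in (b) has no red edge to a node outside $Z$. Hence every edge of $R$ is saved. Any node has at most $2h\le d/64$ neighbours in $Z$, so every node deleted in (a) or (b) contributes at most $d/16$ saved edges. In total at most $dn/32+dn/4\le dn/2$ edges are saved.

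It remains to count the possible runs. The nodes deleted at the start can be chosen in at most $(2er/h)^{2hn/r}$ ways. Step (a) involves no choice. Each step (b) deletes at least $d/16-r-2h\ge d/32$ nodes, so there are at most $128n/d$ such steps. Each is determined by $T'$ and the red edges at $v$, for which there are at most $hd^{2h}(d+1)^r=2^{O(r\log d)}$ choices. As $h/r=r/d=\sqrt{h/d}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:containers}]
For each orientation $Q$ from Lemma \ref{lem:guess}, start with $E=E(G)$ and apply Lemma \ref{lem:halve} successively with $d=2^ih$, where $i$ decreases from a sufficiently large value to $13$. Orient the edges outside the final set as in $Q$. The logarithm of the number of outcomes is at most
$$n\log(2h)+O(n)\sum_{i\ge13}2^{-i/2}(i+\log h)=O(n\log h).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
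Let $H$ have $k$ edges. If $k=1$ or $n\le k$, then $D(n,H)=2^{\ex(n,F)}$. Otherwise disjoint copies of $K_k$ give $\ex(n,F)\ge (k-1)n/4\ge kn/8$, while Lemma \ref{lem:containers} gives $D(n,H)\le 2^{O(kn)}$.
\end{proof}

\subsection{Trees of bounded degree}

Kozma and Moran \cite{KM} proved that $D(G,H)\le N(G,F)$ for every graph $G$. For trees this loses a factor of $\log n$ in the exponent if $G$ is dense, but it becomes efficient after Lemma \ref{lem:containers} has been applied. We combine it with the following result.

\begin{theorem}[Pokrovskiy \cite{Pok}]\label{thm:pok}
Let $1/k\ll\delta,1/\Delta$ and let $F$ be a tree with $k$ edges and maximum degree at most $\Delta$. Every $F$-free graph on $n$ vertices has at most $(k-1)n/2$ edges. Moreover, one can delete at most $\delta kn$ of its edges so that every component of what remains has a vertex cover of size at most $3k$.
\end{theorem}

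We also need the regularity lemma. For every $\xi>0$ there is $q_0$ such that any sufficiently large graph on $w$ vertices has $q$ disjoint \emph{clusters} of a common size $m$, with $1/\xi\le q\le q_0$, which cover all but $\xi w$ vertices and for which all but $\xi q^2$ pairs of clusters are $\xi$-regular. The same holds for oriented graphs, where a pair is regular if the edges in each of the two directions form a regular pair \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $1/k\ll\xi\ll\rho\ll\delta,1/L\ll\eps,1/\Delta$, with $L$ an integer. We first show that
\begin{equation}\label{eq:dense}
N(K_w,F)\le 2^{(1+\eps/2)kw/2}\qquad\text{for }w\le (L+3)k.
\end{equation}
This is trivial for $w\le k$. Otherwise apply the regularity lemma to an $F$-free graph on $w$ vertices, and let $R$ be the graph on the clusters formed by the regular pairs of density at least $\rho$. We claim that the blow-up of $R$ with parts of size $\lfloor(1-\delta)m\rfloor$ is $F$-free.

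Suppose not, and assign the vertices of $F$ to clusters according to a copy in the blow-up. By a theorem of Chung \cite{Ch}, $V(F)$ can be ordered so that adjacent vertices are $O_\Delta(k/\log k)=o(m)$ places apart. We embed $F$ in this order; each cluster always has at least $\delta m$ unused vertices. Until a neighbour of $u$ is embedded, the \emph{candidates} for $u$ are the unused vertices of its cluster. From then on, the candidate set changes only when a neighbour of $u$ is embedded, by being intersected with the neighbourhood of the image. We map $u$ to an unused candidate which is adjacent to at least a $\rho/2$ fraction of the candidates of each unembedded neighbour of $u$. This is always possible: $u$ has at least $(\rho/2)^\Delta\delta m$ candidates, of which $o(m)$ are used and at most $\Delta\xi m$ fail the degree condition. So we embed $F$, a contradiction.

By Theorem \ref{thm:pok}, it follows that $e(R)m^2\le(1+3\delta)kw/2$. There are $2^{O(w)}$ choices for the clusters and $R$, and at most $\rho w^2$ edges lie outside the pairs of $R$. This gives \eqref{eq:dense}.

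By Lemma \ref{lem:containers} and the Kozma--Moran inequality, $D(n,H)\le k^{O(n)}N(G',F)$ for some $n$-vertex graph $G'$ with at most $2^{13}kn$ edges. Apply Theorem \ref{thm:pok} to an $F$-free subgraph of $G'$. There are at most $2^{\eps kn/10}$ choices for the deleted edges. The vertex sets of the remaining components are determined by a forest in $G'$, so there are $k^{O(n)}$ choices for them, and at most $2^n$ choices for the covers.

In each component, split the vertices outside the cover into groups of size $Lk$ and one smaller, possibly empty, group, and add the cover to each group. The resulting sets have size at most $(L+3)k$, their sizes sum to at most $(1+3/L)n$, and every remaining edge lies inside one of them. By \eqref{eq:dense},
$$\log D(n,H)\le O(n\log k)+\eps kn/10+(1+3/L)(1+\eps/2)kn/2\le(1+\eps)kn/2.\qedhere$$
\end{proof}

\subsection{Directed path}

The proof of Theorem \ref{thm:path} has three parts. We reduce approximate counting to graphs on $O(k)$ vertices, deduce a stability result, and then count precisely inside the strong components.

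The idea of cutting a sparse graph into dense pieces comes from the hyperstability theorems of \cite{Pok,CMW}. For directed paths, depth-first search provides such a decomposition.

\begin{lemma}\label{lem:dfs}
Let $\mathcal P$ be a class of $P_k$-free oriented graphs which is closed under taking subgraphs, let $k\ge2$ and $L\ge1$ be integers, and let $c>0$. Suppose that every graph on $w\le(L+1)k$ vertices has at most $2^{ckw}$ orientations in $\mathcal P$. Then every $n$-vertex graph has at most $k^{O(n)}2^{(1+1/L)ckn}$ orientations in $\mathcal P$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:containers}, it suffices to treat a graph with vertex set $[n]$ and at most $2^{13}kn$ edges. Given an orientation in $\mathcal P$, run depth-first search along out-edges, always choosing the smallest available vertex, including when starting a new tree. There are $k^{O(n)}$ possibilities for the edge set of the resulting forest. This edge set determines the order of discovery, since each root is the smallest vertex of its tree and the children of a vertex are visited in increasing order. If neither end of an edge is an ancestor of the other, then the edge points from the later vertex to the earlier one. So only the edges between ancestors and descendants remain to be oriented.

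Cut the order of discovery into intervals of $Lk$ vertices, the last possibly shorter, and add to each interval the ancestors of its first vertex. A vertex has fewer than $k$ proper ancestors, and nothing is added to the first interval. So we obtain sets of size at most $(L+1)k$ whose sizes sum to at most $(1+1/L)n$. A vertex and its descendants are consecutive in the order, so each ancestor--descendant pair lies in one of these sets. Applying the hypothesis to each set finishes the proof.
\end{proof}

We need a stability version of the Erd\H os--Gallai theorem. Results of this type are known, see \cite{FKLV,Pok}, but the form we use has a short proof.

\begin{lemma}\label{lem:EG}
Let $1/t\ll\beta\ll\zeta\ll1$. Let $R$ be a graph of average degree at least $(1-\beta)t$ in which all paths have length less than $(1+\beta)t$. Then $R$ contains either
\begin{itemize}
\item[(a)] a set of between $(1-\zeta)t$ and $(1+\zeta)t$ vertices with at most $\zeta t^2$ non-adjacent pairs, or
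\item[(b)] disjoint sets $X,Y$ with $(1/2-\zeta)t\le|X|\le t$ and $|Y|=\lceil20t\rceil$ such that every vertex of $Y$ has at most $\zeta t$ non-neighbours in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to a minimal subgraph of average degree at least $(1-\beta)t$, we may assume that $R$ is connected and has minimum degree at least $(1-\beta)t/2$. If it has at most $(1+\zeta)t$ vertices, then (a) holds. Otherwise let $C$ be a longest cycle. Then $|C|\ge(1-\beta)t$, and $U=V(R)\setminus V(C)$ is non-empty. By connectivity, a path of length $p\ge 0$ in $U$ yields a path of length at least $|C|+p/2$ in $R$. Hence $|C|<(1+\beta)t$ and $R[U]$ has average degree at most $4\beta t$. So at least half of the vertices of $U$ have at least $(1/2-9\beta)t$ neighbours on $C$. Call them \emph{good}.

Let $I$ be the set of successors on $C$ of the neighbours of one good vertex. By the maximality of $C$, the set $I$ is independent and no vertex of $U$ has two neighbours in $I$. Put $X=V(C)\setminus I$. Then $|X|\le(1/2+10\beta)t$, and every good vertex has at least $(1/2-9\beta)t-1$ neighbours in $X$. Finally,
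$$\frac{(1-\beta)t}{2}(|C|+|U|)\le e(R)\le\binom{|C|}2-\binom{|I|}2+(|X|+1+2\beta t)|U|,$$
so $t^2/9\le\binom{|I|}2\le\beta t|C|+13\beta t|U|$. Thus $|U|\ge50t$, and (b) holds with a set $Y$ of good vertices.
\end{proof}

Call disjoint vertex sets $X',Y'$ in an oriented graph \emph{mixed} if there are at least $|X'||Y'|/4$ edges between them in each direction. An \emph{$\eta$-clique} is a set of $\lceil(1-\eta)k\rceil$ vertices in which any two disjoint subsets of size at least $\eta k$ are mixed. An \emph{$\eta$-biclique} is a pair of disjoint sets $X,Y$ with $|X|=\lceil(1/2-\eta)k\rceil$ and $|Y|=20k$ such that any $X'\subseteq X$ and $Y'\subseteq Y$ of size at least $\eta k$ are mixed. A directed cycle is \emph{long} if it has more than $k/2$ vertices.

\begin{lemma}\label{lem:stability}
Let $1/k\ll\eps\ll\eta\ll1$. Among the $P_k$-free orientations of any $n$-vertex graph,
\begin{itemize}
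\item[(i)] at most $2^{0.3kn}$ have no long cycle, and
\item[(ii)] at most $2^{(1/2-\eps)kn}$ have neither an $\eta$-clique nor an $\eta$-biclique.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1/k\ll\xi\ll\rho\ll1/L\ll\eps\ll\beta\ll\zeta\ll\eta$. Both classes are closed under taking subgraphs. By Lemma \ref{lem:dfs}, it suffices to prove the bounds $2^{0.27kw}$ and $2^{(1/2-3\eps)kw}$, respectively, for graphs on $w\le(L+1)k$ vertices. They are trivial for $w\le k/2$, so assume that $w>k/2$.

Apply the regularity lemma to an orientation, obtaining $q$ clusters of size $m$. Put $t=k/m\ge 1/((L+1)\xi)$. Let $R$ and $R'$ be the graphs on the clusters formed by the regular pairs whose densities in both directions are at least $\rho$ and at least $0.4$, respectively. There are $2^{O(w)}$ choices for the clusters, the irregular pairs, $R$ and $R'$. At most $3\xi w^2$ edges lie outside regular pairs. A regular pair outside $R$ can be oriented in at most $2(e/\rho)^{\rho m^2}$ ways, a pair in $R\setminus R'$ in at most $2\binom{m^2}{\le0.4m^2}\le2^{0.98m^2}$ ways, and a pair in $R'$ in at most $2^{m^2}$ ways. Since $tqm^2\le kw$, for any $c>0$ there are at most $2^{(c+\eps)kw}$ orientations for which
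\begin{equation}\label{eq:reduced}
0.98\,e(R)+0.02\,e(R')\le ctq.
\end{equation}

A path of length $p\ge1$ in $R$ gives a directed cycle of length at least $(1-\eps)pm$, by the usual winding argument (cf.\ \cite{Lu}). Indeed, going along the path and back is a closed walk of length $2p$ which visits each cluster at most twice. Choose a first vertex with linearly many in- and out-neighbours in the second cluster, and reserve $\lceil\eps\rho m/4\rceil$ of these in-neighbours to close the cycle. Then follow the walk $\lceil(1-\eps)m/2\rceil$ times, always choosing a vertex which sends edges to at least a $\rho/2$ fraction of the vertices available for the next step. Regularity allows this, as all the sets involved have size much larger than $\xi m$.

In case (i) we deduce that $e(R)\le0.26tq$, so \eqref{eq:reduced} holds with $c=0.26$, as required.

In case (ii), all paths in $R$ have length less than $(1+2\eps)t$, so $e(R)\le(1+2\eps)tq/2$. If $e(R')\le(1-\beta)tq/2$, then \eqref{eq:reduced} holds with $c=1/2-4\eps$, as required. Otherwise we apply Lemma \ref{lem:EG} to $R'$ and take the unions of the corresponding clusters. Consider disjoint sets $X',Y'$ of size at least $\eta k$, lying inside the union in outcome (a), and on opposite sides in outcome (b). Discard the pairs in $X'\times Y'$ which do not lie across an edge of $R'$. Also discard those involving a vertex of $X'$ or $Y'$ whose cluster meets that set in fewer than $\xi m$ vertices. Only $O(\zeta k^2)$ pairs are discarded, so in each direction there are at least $0.39(|X'||Y'|-O(\zeta k^2))\ge|X'||Y'|/4$ edges. Hence the orientation contains an $\eta$-clique or an $\eta$-biclique, a contradiction.
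\end{proof}

We now come to the exact count. Fix $1/k\ll\eps\ll\eta\ll\gamma\ll1$, and let $G$ be a connected graph with more than $k$ vertices and minimum degree at least $k/2$. Every $P_k$-free orientation of $G$ has the following two properties.
\begin{itemize}
\item[(P1)] There is no directed cycle of length at least $k$. For length exactly $k$, this is because an edge with exactly one end on the cycle, in either direction, creates a $P_k$.
\item[(P2)] There is no directed path from a long cycle to a disjoint long cycle. Otherwise a shortest such path could be extended around both cycles.
\end{itemize}

We use two results on directed Hamilton cycles in $N$-vertex digraphs. Ghouila-Houri \cite{GH} showed that one exists if all in- and out-degrees are at least $N/2$. K\"uhn, Osthus and Treglown \cite{KOT} showed that, for $1/N\ll\nu\le\tau\ll\gamma'<1$, one exists if all in- and out-degrees are at least $\gamma'N$ and the digraph is a \emph{robust $(\nu,\tau)$-outexpander}. The latter means that for every set $S$ with $\tau N<|S|<(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ in-neighbours in $S$.

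\begin{lemma}\label{lem:component}
Let $W\subseteq V(G)$ have size $w>k/2$. At most $2^{((k-1)/2-1/5)w}$ orientations of $G[W]$ occur as a strong component of a $P_k$-free orientation of $G$.
\end{lemma}

\begin{proof}
We divide these orientations into three classes, and show that each has at most $2^{((k-1)/2-1/4)w}$ members. For those with neither an $\eta$-clique nor an $\eta$-biclique, this follows from Lemma \ref{lem:stability}(ii). For the other two classes we use the following remark. If a vertex has at most $2\gamma k$ in-neighbours or at most $2\gamma k$ out-neighbours in a given set of at most $k$ vertices, then its edges to this set can be oriented in at most $2\binom k{\le2\gamma k}\le2^{0.05k}$ ways.

\medskip
\textbf{Case 1.} $W$ contains an $\eta$-clique $K$.

If $S\subseteq K$ and $|S|\ge\eta k$, then fewer than $\eta k$ vertices of $K\setminus S$ have fewer than $|S|/4$ in-neighbours in $S$, and likewise for out-neighbours. Let $K^+$ be the set of vertices of $W$ with at least $\gamma k$ in-neighbours and at least $\gamma k$ out-neighbours in $K$. Splitting $K$ into two halves, we see that $|K\setminus K^+|\le4\eta k$.

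Choose $K'$ with $K\cap K^+\subseteq K'\subseteq K^+$ and $|K'|=\min(k,|K^+|)$. Then $|K'|\ge(1-5\eta)k$ and $|K'\setminus K|\le5\eta k$, and all in- and out-degrees within $K'$ are at least $\gamma k/2$. Any $S\subseteq K'$ with $|S|\ge7\eta k$ contains $\lceil\eta k\rceil$ vertices of $K$, so all but $8\eta k$ vertices of $K'$ have at least $\eta k/4$ in-neighbours in $S$. Thus $K'$ induces a robust $(\eta/4,10\eta)$-outexpander, and so it has a Hamilton cycle. By (P1), we get $K'=K^+$ and $|K^+|\le k-1$. By (P2), the set $J=W\setminus K^+$ contains no long cycle.

Given the partition $(K^+,J)$, there are at most $2^{(k-2)|K^+|/2}$ ways to orient the edges inside $K^+$. By Lemma \ref{lem:stability}(i) there are at most $2^{0.3k|J|}$ ways to orient those inside $J$, and by the remark at most $2^{0.05k|J|}$ ways to orient the rest. Summing over all partitions of $W$, we get at most
$$\big(2^{(k-2)/2}+2^{0.35k}\big)^w\le2^{((k-1)/2-1/4)w}$$
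orientations.

\medskip
\textbf{Case 2.} $W$ contains an $\eta$-biclique $(X_0,Y_0)$.

Let $X$ consist of the vertices of $X_0$ with at least $5k$ in-neighbours and at least $5k$ out-neighbours in $Y_0$. Let $Y$ consist of the vertices of $W\setminus X$ with at least $\gamma k$ in-neighbours and at least $\gamma k$ out-neighbours in $X$. Then $|X_0\setminus X|\le2\eta k$ and $|Y_0\setminus Y|\le2\eta k$. A \emph{link} is a directed path of length $1$ or $2$ in $W\setminus X$ with both ends in $Y$.

\medskip
\noindent\emph{Claim.} Any family of at most $10\eta k$ vertex-disjoint links, of total length $\ell$, lies on a directed cycle of length $2|X|+\ell$ which contains $X$ and whose remaining vertices are in $Y$. The cycle can be chosen to avoid any two given vertices outside $X$ and the links.

\medskip
\noindent\emph{Proof of Claim.} Define an auxiliary digraph on $X$ with an arc from $x$ to $x'$ if $x\to y\to x'$ for at least $k$ vertices $y\in Y$. Each $x\in X$ has at least $4k$ out-neighbours in $Y\cap Y_0$, so it sends arcs to all but at most $\eta k$ vertices of $X$. Likewise it receives arcs from all but at most $\eta k$ of them.

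Extend each link to a path which starts and ends in $X$, using distinct new vertices; this is possible as $20\eta<\gamma$. In the auxiliary digraph, replace the two ends of each extended link by one vertex, which inherits the in-arcs of the start and the out-arcs of the end. At least $k/3$ vertices remain, so there is a Hamilton cycle by Ghouila-Houri's theorem. Restore the extended links, and replace each of the at most $k/2$ arcs by a path through a new vertex of $Y$. At any time fewer than $k$ vertices of $Y$ have to be avoided, so this is possible. $\Box$

\medskip
Put $b_0=k-1-2|X|$, so that $0\le b_0\le6\eta k$. We enlarge $X$ by vertices which behave like members of $X$. For as long as possible, subject to $2i\le b_0+2$, choose distinct vertices $z_1,z_2,\ldots\in W\setminus X$ such that $z_i$ has at least $10(b_0-2i+3)$ in-neighbours, and at least that many out-neighbours, in $Y\setminus\{z_1,\dots,z_{i-1}\}$. Suppose that $j$ vertices are chosen, and set
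$$X^*=X\cup\{z_1,\dots,z_j\},\qquad b=b_0-2j=k-1-2|X^*|\ge-2.$$
For any set $S$ of at most $2b+6$ vertices outside $X^*$, there are disjoint links of length $2$ with midpoints $z_1,\dots,z_j$ which avoid $S$. Indeed, choose them in the order $i=j,\dots,1$. For each end of the $i$-th link there are at least $10(b+3)+20(j-i)$ options, and at most $|S|+3(j-i)$ are excluded. We combine these links with the Claim in three ways.

First, there is a cycle of length $2|X|+2j=k-1-b$, so $b\ge0$ by (P1). Hence the process stopped for lack of a suitable vertex. That is,
\begin{equation}\label{eq:few}
\text{every vertex of $W\setminus X^*$ has in-degree or out-degree less than $10(b+1)$ in $Y\setminus X^*$.}
\end{equation}

Second, $b\ne0$. Otherwise $|X^*|<k/2$, so a vertex $y\in Y\setminus X^*$ has a neighbour $z\in V(G)\setminus X^*$. There is a cycle of length $k-1$ which contains $X$ and avoids $y$ and $z$. As $y$ has both an in-neighbour and an out-neighbour on this cycle, we find a $P_k$ however $yz$ is oriented.

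Third, any family of disjoint links avoiding $X^*$ has total length at most $b$. Otherwise some subfamily has total length $b+1$ or $b+2$. It has at most $2b+4$ vertices, so we obtain a cycle of length at least $k$, contradicting (P1).

Let $Z$ be the vertex set of a maximal family of disjoint links avoiding $X^*$, so that $|Z|\le2b$. Put $Y^*=Y\setminus(X^*\cup Z)$ and $J=W\setminus(X^*\cup Z\cup Y^*)$. We count the orientations giving rise to a fixed partition $(X^*,Z,Y^*,J)$; note that it determines $b$.
\begin{itemize}
\item As $|X^*\cup Z|\le0.6k$, there are at most $0.3k|X^*\cup Z|$ edges inside $X^*\cup Z$.
\item By the maximality of $Z$, there are no edges inside $Y^*$. There are at most $|X^*||Y^*|$ edges between $X^*$ and $Y^*$.
\item We have $|Y^*|\ge19k$ and $10(b+1)\le120\eta k$. So by \eqref{eq:few}, the edges from a vertex of $Z$ to $Y^*$ can be oriented in at most $2^{|Y^*|/10}$ ways. This gives a factor of at most $2^{b|Y^*|/5}$.
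\item By the maximality of $Z$, the edges from a vertex of $J$ to $Y^*$ all point the same way. This gives a factor of at most $2^{|J|}$.
\item The set $J$ is disjoint from $X\cup Y$, and $|(X^*\cup Z)\setminus X|\le\gamma k$. So the remark gives a factor of at most $2^{0.05k|J|}$ for the edges between $J$ and $X^*\cup Z$.
\item By the Claim, $X\cup Y$ contains a long cycle, so by (P2) there is none in $J$. Lemma \ref{lem:stability}(i) gives a factor of at most $2^{0.3k|J|}$ for the edges inside $J$.
\end{itemize}
Since $b\ge1$, we have $|X^*|+b/5=(k-1)/2-0.3b\le(k-1)/2-0.3$. Summing over all partitions, we get at most
$$\big(2^{(k-1)/2-0.3}+3\cdot2^{0.4k}\big)^w\le2^{((k-1)/2-1/4)w}$$
orientations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Disjoint unions of copies of $K_k$ attain the bound. For the rest we use induction on $n$, and we may assume that $G$ is connected. If $n\le k$, then $e(G)\le(k-1)n/2$, with equality only for $K_k$. So let $n>k$. We have to prove a strict inequality.

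If some vertex $v$ has degree at most $(k-1)/2$, then $D(G,P_k)\le2^{(k-1)/2}D(G-v,P_k)\le2^{(k-1)n/2}$. Equality would force $G-v$ to be a union of copies of $K_k$ and all orientations of $G$ to be $P_k$-free. This is impossible, as $G$ would then contain a path of length $k$.

So we may assume that the minimum degree is at least $k/2$. Given a $P_k$-free orientation, let $U$ be the union of the strong components which contain no long cycle. By (P2), no two of the other strong components are joined by an edge, so they are exactly the connected components of $G-U$. Moreover, no vertex of $U$ has both an in-neighbour and an out-neighbour outside $U$. Indeed, these would lie in the same strong component by (P2), and then so would the vertex. By Lemmas \ref{lem:stability}(i) and \ref{lem:component},
$$D(G,P_k)\le\sum_{U\subseteq V(G)}2^{(0.3k+1)|U|}\,2^{((k-1)/2-1/5)(n-|U|)}=\big(2^{0.3k+1}+2^{(k-1)/2-1/5}\big)^n<2^{(k-1)n/2}.\qedhere$$
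\end{proof}

\subsection{Graphs containing a cycle}

We deduce Theorem \ref{thm:cycle} from the following statement. Its analogue for $F$-free graphs \cite{FMS} requires $\alpha>2-1/m_2(F)$, and the gain lies in replacing $m_2(F)$ by $\mu(H)$.

\begin{proposition}\label{prop:growth}
Let $H$ be an orientation of a bipartite graph $F$ which contains a cycle, and let $2-1/\mu(H)<\alpha<2$. There is $C=C(H,\alpha)$ such that if $\lambda\ge1$ and $\ex(s,F)\le\lambda s^\alpha$ for all $s\le n$, then $D(n,H)\le2^{C\lambda n^\alpha}$.
\end{proposition}

The deduction follows \cite{BLS,FMS}.

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Since $m_2(F)>1$, the graph $F$ contains a cycle. Choose $\alpha$ strictly between $2-1/\mu(H)$ and $2-1/m_2(F)$, and let $g(n)=\max_{s\le n}\ex(s,F)/s^\alpha$. The probabilistic lower bound gives $g(n)\ge n^{\Omega(1)}$. Call $n\ge3$ a \emph{record} if $g(n)>g(n-1)$. For every large record, Proposition \ref{prop:growth} with $\lambda=g(n)$ gives $D(n,H)\le2^{C\ex(n,F)}$. By averaging, $\ex(n,F)\le\frac n{n-2}\ex(n-1,F)$, so $g(n)\le\frac n{n-2}g(n-1)$. Hence the reciprocals of the records up to $x$ sum to $\Omega(\log x)$.
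\end{proof}

As for trees, we first guess the orientation and then locate the errors. For the guess we use a result from learning theory. Recall that the VC dimension of $\mathcal A\subseteq\{0,1\}^N$ is the largest size of a set of coordinates on which $\mathcal A$ takes all possible patterns.

\begin{theorem}[Haussler, Littlestone and Warmuth \cite{HLW}]\label{thm:HLW}
Let $\mathcal A\subseteq\{0,1\}^N$ have VC dimension $d$. The graph on $\mathcal A$ in which two vectors are adjacent if they differ in one coordinate can be oriented so that all out-degrees are at most $d$.
\end{theorem}

For the errors we use the asymmetric container lemma. Let $\mathcal H$ be a non-empty multiset of pairs $(B_0,B_1)$ of disjoint subsets of an $N$-element set $E$, with $|B_0|=u_0$, $|B_1|=u_1$ and $u_0+u_1\ge1$. Let $\Delta_{\ell_0,\ell_1}$ be the maximum, over sets $T_0,T_1$ of sizes $\ell_0,\ell_1$, of the number of pairs with $T_0\subseteq B_0$ and $T_1\subseteq B_1$. Say that $R\subseteq E$ \emph{matches} $(B_0,B_1)$ if it is disjoint from $B_0$ and contains $B_1$.

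\begin{theorem}[Morris, Samotij and Saxton \cite{MSS}]\label{thm:MSS}
For all $u_0,u_1$ and $\kappa>0$ there is $\delta>0$ such that the following holds. Suppose that $b\le m\le N$ are positive integers and that
\begin{equation}\label{eq:codegree}
\Delta_{\ell_0,\ell_1}\le\kappa\,\frac{b^{\ell_0+\ell_1-1}}{m^{\ell_0}N^{\ell_1}}\,|\mathcal H|
\end{equation}
whenever $0\le\ell_i\le u_i$ and $(\ell_0,\ell_1)\neq(0,0)$. Then there are at most $\binom N{\le u_0b}\binom N{\le u_1b}$ pairs $(E_0,E_1)$ of disjoint subsets of $E$, each with $|E_0|\ge\delta N$ or $|E_1|\ge\delta m$, such that every set of size at most $m$ which matches no member of $\mathcal H$ matches one of these pairs.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
As $\alpha>1$, we can fix $0<\theta\le1/4$ with $(2/\theta)(2\theta)^\alpha\le1/2$. We use induction on $n$. The case $n\le2/\theta$ is trivial if $C$ is large, so let $n>2/\theta$. Put $M=\lambda n^\alpha$ and $s=\lfloor\theta n\rfloor\ge\theta n/2$, and let $G$ be an $n$-vertex graph. Implied constants below depend only on $H$ and $\alpha$, and not on $C$.

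\medskip
\emph{Step 1: guessing the orientation.} For a set $W$ of $s+2$ vertices, regard the $H$-free orientations of $G[W]$ as $0/1$ vectors. As observed in \cite{KM}, a set of edges on which they take all patterns is $F$-free, so the VC dimension is at most $M$. For each $W$, fix an auxiliary digraph on these orientations as in Theorem \ref{thm:HLW}.

Let $D$ be an $H$-free orientation of $G$ and let $S$ be a set of $s$ vertices. Define an orientation $Q_S$ which agrees with $D$ on the edges meeting $S$, and is as follows on an edge $uv$ disjoint from $S$. All other edges inside $W=S\cup\{u,v\}$ are already oriented. If only one direction of $uv$ makes $G[W]$ free of $H$, choose it. Otherwise the two options are joined by an arc of the auxiliary digraph, and we choose its head.

For a given $W$, each wrong guess corresponds to a different arc leaving $D[W]$, so at most $M$ pairs $uv$ in $W$ are guessed wrongly. Averaging over $S$, we find one for which $Q_S$ differs from $D$ on at most
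$$M\binom n{s+2}\Big/\binom ns\le Mn^2/s^2\le m:=\lceil4M/\theta^2\rceil$$
edges. Now $Q_S$ is determined by $S$ and the directions of the edges meeting $S$. These edges are covered by at most $n/s\le2/\theta$ vertex sets of size $2s$. By induction, the number of possibilities for $Q_S$ is at most
$$2^nD(2s,H)^{2/\theta}\le2^{n+(2/\theta)(2\theta)^\alpha CM}\le2^{M+CM/2}.$$
It therefore suffices to show that, for a fixed orientation $Q$, there are only $2^{O(M)}$ sets $R$ of at most $m$ edges whose reversal makes $Q$ free of $H$.

\medskip
\emph{Step 2: locating the errors.} Suppose that $R$ is known outside a set $E$ of $N=KM$ edges, where $K\ge5/\theta^2$. Note that $16\le K\le n^{2-\alpha}\le M$. Partition the vertices into $X$ and $Y$ so that at least $N/4$ edges of $E$ point from $X$ to $Y$ in $Q$, and call these edges \emph{forward}.

Put $p=\lceil(16/K)^{1/(2-\alpha)}n\rceil$ and $\sigma=p/n$. Then $16\le p\le n$ and $\sigma=\Theta(K^{-1/(2-\alpha)})$. On average, a set of $p$ vertices spans at least $\sigma^2N/8$ forward edges, while $\ex(p,F)\le\sigma^\alpha M\le\sigma^2N/16$. Inside every set of $p$ vertices, take a maximal family of edge-disjoint copies of $F$ made of forward edges. Counted with multiplicity, this gives $\Omega(\sigma^2N\binom np)$ copies.

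Orient each copy as a copy of $H$. Let $B_0$ be the set of its edges which then agree with $Q$, and $B_1$ the set of those which do not. Then $R\cap E$ does not match $(B_0,B_1)$. Also, the edges of $B_1$ all point from $Y$ to $X$, so they form an antidirected subgraph of $H$. Let $\mathcal H$ consist of the pairs with the most popular value of $|B_1|$, so that $|\mathcal H|=\Omega(\sigma^2N\binom np)$.

Fix $0<\gamma\le1$ with $\mu(H)+\gamma e(F)\le1/(2-\alpha)$, and put $b=\lceil MK^{-\gamma}\rceil$. To check \eqref{eq:codegree}, let $T_0\subseteq B_0$ and $T_1\subseteq B_1$ for some pair in $\mathcal H$. Suppose that they have sizes $\ell_0$ and $\ell_1$, with $\ell=\ell_0+\ell_1\ge1$, and that together they span $j\ge2$ vertices. Then
$$\ell_1-1\le\mu(H)(j-2)\qquad\text{and}\qquad\ell-1\le e(F)(j-2).$$
Each set of $p$ vertices contributes at most one pair extending $(T_0,T_1)$, and only if it contains these $j$ vertices. So the proportion of such pairs in $\mathcal H$ is at most
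$$\frac{\sigma^j\binom np}{|\mathcal H|}=O\Big(\frac{\sigma^{j-2}}N\Big)=O\Big(\frac{K^{-(\ell_1-1)-\gamma(\ell-1)}}{KM}\Big)=O\Big(\frac{b^{\ell-1}}{m^{\ell_0}N^{\ell_1}}\Big).$$
Thus Theorem \ref{thm:MSS} applies, with $\delta>0$ depending only on $H$ and $\alpha$. After making one of $2^{O(MK^{-\gamma}\log K)}$ choices, we learn either $\delta N$ edges of $E$ which are not in $R$, or $\delta m$ edges of $E$ which are in $R$. Remove them from $E$.

Start with $E=E(G)$ and repeat this until $|E|<5M/\theta^2$. The second alternative occurs at most $1/\delta$ times, since $|R|\le m$. Each time the first occurs, $K$ is multiplied by at most $1-\delta$. So along any run the quantities $K^{-\gamma}\log K$ have a bounded sum, and there are $2^{O(M)}$ possible runs. At the end there are $2^{O(M)}$ choices for $R\cap E$. This completes the proof.
\end{proof}

\section{Concluding remarks and open problems}

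The constant $k_0$ in Theorem \ref{thm:path} comes from the regularity lemma and is very large. The question of Buci\'c, Janzer and Sudakov remains open for $4\le k<k_0$. It is also natural to ask for an exact form of Theorem \ref{thm:bounded}. Our proof for paths relies on strong components, for which we know no substitute in general.

\begin{question}
Let $H$ be a $1$-almost antidirected tree with $k$ edges and maximum degree $\Delta$, where $k$ is large in terms of $\Delta$. Is it true that $D(n,H)\le2^{(k-1)n/2}$ for all $n$?
\end{question}

We made no attempt to optimise the constant in Theorem \ref{thm:trees}. It may be that stars are asymptotically the worst case, so that $D(n,H)\le2^{(1+o_k(1))kn}$ for every $1$-almost antidirected tree with $k$ edges.

Finally, the condition in Theorem \ref{thm:cycle} cannot be dropped without confronting the problem of counting undirected graphs. Let $H$ consist of two disjoint antidirected copies of $K_{t,t}$ and an edge from a source of one to a source of the other. Orient $K_{n,n}$ from left to right and reverse the edges of a subgraph $R$. In any copy of $H$ the two adjacent sources lie on opposite sides, so one of the two copies of $K_{t,t}$ lies in $R$. Hence $D(2n,H)\ge N(K_{n,n},K_{t,t})$.

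\end{document}
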